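\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Nm}{N}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}

\title{Real quadratic function fields of class number one in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt, and Friesen and van Wamelen, found infinitely many real quadratic function fields of class number one by keeping the genus small and varying the constant field. We prove that there are infinitely many in every genus, even with prime discriminant and prime constant field, and that their genus is unbounded in every characteristic. We also determine the proportion of prime discriminants of degree six in $\F_p[T]$ that have class number one as $p\to\infty$, confirming the Cohen--Lenstra prediction in genus two.
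\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the function field form of Gauss's class number one problem for real quadratic fields. We let the constant field vary and ask two questions: in which genera does class number one occur, and how often? We answer the first completely, by showing that every genus occurs infinitely often. We answer the second for prime discriminants in genus two over large prime fields. Both answers require us to exclude all prime divisors of the class number at once, including primes far beyond the reach of the Chebotarev density theorem.

Over $\Q$, the conjecture that infinitely many real quadratic fields have class number one goes back to Gauss. Cohen and Lenstra \cite{CL} refined it by predicting that the proportion of such fields among those of prime discriminant is
\begin{equation}\label{eq:CL}
\prod_{\ell>2}\ \prod_{i\ge 2}\left(1-\ell^{-i}\right)\approx 0.75446.
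\end{equation}
Here and below, $\ell$ denotes a prime number.

A separable quadratic extension $K$ of $\F_q(T)$ is \emph{real} if the infinite place splits in it. Its \emph{class number} is that of the integral closure of $\F_q[T]$ in $K$, and its \emph{regulator} is the order of the difference of the two infinite places in the divisor class group. Let $\mathcal P_n$ be the set of monic irreducible polynomials of degree $n$ in $\F_q[T]$. For $q$ odd and $P\in\mathcal P_{2g+2}$, the field $\F_q(T,\sqrt P)$ is real of genus $g$, and we write $h(P)$ for its class number. In this setting, introduced by Artin \cite{Artin}, Gauss's conjecture reads as follows.

\begin{conj}\label{conj:Gauss}
For each $q$, there are real quadratic extensions of $\F_q(T)$ with class number one and arbitrarily large genus.
\end{conj}

Three relaxations of this conjecture have been studied. One may allow extensions of larger degree. Lachaud and Vl\u{a}du\c{t} \cite{LV} found, for a few values of $q$, infinitely many Galois extensions of $\F_q(T)$ of class number one, with degree tending to infinity. One may consider a single prime $\ell$ at a time. The $\ell$-part of the class group was studied by Achter \cite{Achter} as $q\to\infty$, and by Ellenberg, Venkatesh, and Westerland \cite{EVW} for large fixed $q$. Finally, one may let $q$ vary. In this way Schmidt \cite{Schmidt} obtained infinitely many real quadratic function fields of class number one and bounded genus, and Friesen and van Wamelen \cite{FvW} and Friesen \cite{Friesen} treated irreducible quartics, that is, genus one.

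To our knowledge, it has remained open whether real quadratic function fields of class number one exist in arbitrarily large genus, even when all finite constant fields are allowed. Our first result gives such fields in every genus.

\begin{thm}\label{thm:square}
There is an absolute constant $A_0$ with the following property. Let $g\ge1$, let $r\ge A_0g^4$ be a prime power, and let $q=r^2$.
\begin{enumerate}
\item If $r\equiv-1\pmod{2g+2}$, then there is $\lambda\in\F_q\setminus\{0,1\}$ such that
\[P(T)=\frac{(T+1)^{2g+2}-\lambda T^{2g+2}}{1-\lambda}\]
is irreducible and $h(P)=1$. The regulator of $\F_q(T,\sqrt P)$ is $1+q+\cdots+q^g$.
\item If $r$ is a power of $2$ and $r\equiv-1\pmod{2g+1}$, then $\F_q(T)$ has a real quadratic extension of genus $g$, class number one, and regulator $(r^{2g+1}+1)/(r+1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:all}
For every $g\ge1$ there are infinitely many real quadratic function fields of genus $g$ and class number one. For every prime $p$ there are real quadratic function fields of characteristic $p$, class number one, and arbitrarily large genus.
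\end{cor}

We can also take the constant field to be a prime field.

\begin{thm}\label{thm:prime}
Let $g\ge1$. The primes $p$ for which $\F_p[T]$ contains a monic irreducible $P$ of degree $2g+2$ with $h(P)=1$ have positive lower density among all primes.
\end{thm}

In these results $q$ grows with $g$. They do not prove Conjecture \ref{conj:Gauss}, which remains open for every fixed $q$.

In genus two we can treat all large primes and find the exact proportion.

\begin{thm}\label{thm:density}
Let $q=p$ be prime. As $p\to\infty$,
\[\frac{\#\{P\in\mathcal P_6: h(P)=1\}}{\#\mathcal P_6}=\prod_{\ell>2}\kappa_\ell(p)+o(1),\]
where
\[\kappa_\ell(p)=\begin{cases}
1-\dfrac1{\ell(\ell-1)}+\dfrac1{\ell^2(\ell-1)(\ell^2-1)} & \ell\nmid p-1,\\[3mm]
1-\dfrac1{\ell^2}-\dfrac1{\ell^3}+\dfrac1{\ell^2(\ell^2-1)(\ell^4-1)} & \ell\mid p-1.
\end{cases}\]
In particular, for $p$ large, more than three quarters of the $P\in\mathcal P_6$ have $h(P)=1$.
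\end{thm}

A class number in genus $g$ may have prime factors as large as about $q^g$, while monodromy arguments control only the primes below a small power of $q$. We deal with the large primes in two steps. First we fix the curve and move the place at infinity. The divisor class group then stays the same, and the Riemann Hypothesis for unramified characters applies to all its prime factors at once. This use of character sums to find generators follows Voloch \cite{Voloch} and Kohel and Shparlinski \cite{KoSh}. It reduces the problem to finding curves with irreducible branch locus and cyclic divisor class group. For Theorem \ref{thm:square} we obtain them by twisting a maximal curve by an automorphism with distinct eigenvalues. For Theorem \ref{thm:prime} we use the same twists and apply the geometric sieve to their Jacobi sums. For Theorem \ref{thm:density} we bound the number of abelian surfaces whose group of points fails to be cyclic at a large prime.

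The plan of the paper is the following. Section \ref{sec:prelim} contains the background on class groups and $L$-functions and the reduction to cyclicity. Sections \ref{sec:equi} and \ref{sec:twists} introduce the two families of curves that we use. Section \ref{sec:every} treats square and prime constant fields in arbitrary genus. Section \ref{sec:two} treats genus two and ends with a comparison with \eqref{eq:CL}.

\section{Preliminaries on class groups and $L$-functions}\label{sec:prelim}

We refer to \cite{Rosen} for the basic theory. Let $C$ be a smooth projective geometrically connected curve of genus $g\ge1$ over $\F_q$, with a separable map $x:C\to\mathbb P^1$ of degree two. Let $\iota$ be the corresponding involution. It acts as $-1$ on the Jacobian $J$. For $z\in C(\F_q)$ put
\[\delta(z)=[z-\iota z]\in J(\F_q),\qquad h(C,z)=\#\big(J(\F_q)/\langle\delta(z)\rangle\big).\]
Suppose that $z\ne\iota z$, and choose a generator $T$ of $\F_q(x)$ with its pole at $x(z)$. Then $\F_q(C)$ is a real quadratic extension of $\F_q(T)$. Since $z$ has degree one, its class group is
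\[\Pic(C)/\langle z,\iota z\rangle\cong J(\F_q)/\langle\delta(z)\rangle.\]
Thus its class number is $h(C,z)$ and its regulator is $\#J(\F_q)/h(C,z)$.

Suppose now that $q$ is odd and that $C$ is given by $y^2=f(x)$ with $f$ irreducible of degree $2g+2$. Then every $z\in C(\F_q)$ satisfies $z\neq \iota z$. The change of variable turns $f$ into an irreducible polynomial in $T$ of the same degree whose leading coefficient is a square. Hence $h(C,z)=h(P)$ for some $P\in\mathcal P_{2g+2}$. We recall a classical fact from genus theory.

\begin{lem}\label{lem:odd}
If $q$ is odd and $P\in\mathcal P_{2g+2}$, then $h(P)$ is odd.
\end{lem}

\begin{proof}
Otherwise $\F_q(T,\sqrt P)$ has an unramified quadratic extension $K'$ in which the infinite places split. As $\iota$ acts on the class group by $-1$, the field $K'$ is Galois over $\F_q(T)$, of degree four. Only $P$ ramifies, and its inertia group has order two. The fixed field of this group is an unramified quadratic extension of $\F_q(T)$ in which infinity splits, and there is no such field.
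\end{proof}

\begin{lem}\label{lem:Weil}
If $\psi$ is a nontrivial character of $J(\F_q)$ of odd order, then
\[\Big|\sum_{z\in C(\F_q)}\psi(\delta(z))\Big|\le(2g-2)q^{1/2}.\]
\end{lem}

\begin{proof}
The formula $\chi(\mathfrak a)=\psi([\mathfrak a-\iota\mathfrak a])$ defines a character of $\Pic(C)$. Its restriction to $J(\F_q)$ is $\psi^2\ne1$. By Weil's theorem, $\mathcal L(u,\chi)=\sum_{\mathfrak a\ge0}\chi(\mathfrak a)u^{\deg\mathfrak a}$ is a polynomial of degree $2g-2$ whose inverse roots have absolute value $q^{1/2}$. Our sum is its coefficient of $u$.
\end{proof}

For uniformity in $g$ we use the shifted sieve of Iwaniec \cite{Iwaniec}, in the form given by Shoup.

\begin{thm}\cite[Proposition 2.1]{Shoup}\label{thm:sieve}
Let $(u_z)$ be a finite family of integers and let $Q$ be a product of $k\ge1$ distinct primes. Suppose that $|\#\{z:d\mid u_z\}-A/d|\le B$ for all $d\mid Q$. Then
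\[\#\{z:(u_z,Q)=1\}\ge \frac{c_1A}{(1+\log k)^2}-c_2k^2B,\]
where $c_1,c_2>0$ are absolute constants.
\end{thm}

Let $G$ be the largest quotient of $J(\F_q)$ of odd order, and let $N=\#G$. We define
\[\cN(C)=\#\{z\in C(\F_q):\delta(z)\text{ generates }G\},\qquad
w(C)=\begin{cases}\varphi(N)/N& G\text{ cyclic},\\0&\text{otherwise}.\end{cases}\]
Thus $\cN(C)$ counts the points for which $h(C,z)$ is a power of two. If $C$ is given by an irreducible $f$ as above, or if $\#J(\F_q)$ is odd, it counts the points with $h(C,z)=1$.

\begin{prop}\label{prop:count}
We have
\begin{equation}\label{eq:count}
\cN(C)=w(C)\,q+O_{g,\varepsilon}\big(q^{1/2+\varepsilon}\big).
\end{equation}
Moreover, there is an absolute constant $A_0$ such that $\cN(C)>4$ whenever $G$ is cyclic and $q^{1/2}\ge A_0g^4$.
\end{prop}

\begin{proof}
If $G$ is not cyclic, then $\cN(C)=w(C)=0$. If $N=1$, both claims follow from the Weil bound for $\#C(\F_q)$. Otherwise identify $G$ with $\Z/N\Z$ and let $u_z$ represent $\delta(z)$. For $d\mid N$, orthogonality and Lemma \ref{lem:Weil} give
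\[\Big|\#\{z:d\mid u_z\}-\frac{\#C(\F_q)}{d}\Big|\le(2g-2)q^{1/2}.\]
Since $N\le(q^{1/2}+1)^{2g}$, it has $O_{g,\varepsilon}(q^\varepsilon)$ divisors, and M\"obius inversion gives \eqref{eq:count}.

Now let $q^{1/2}\ge A_0g^4$. The number of primes dividing $N$ is $O(g\log q)$. For $A_0$ large we have $\#C(\F_q)\ge q/2$ and $g^3\le q^{3/8}$, so Theorem \ref{thm:sieve} gives
\[\cN(C)\ge \frac{c_3\,q}{(\log q)^2}-c_4\,q^{7/8}(\log q)^2\]
with absolute $c_3,c_4>0$. As $q\ge A_0^2$, this exceeds $4$ when $A_0$ is large.
\end{proof}

Let $W_C(t)\in\Z[t]$ be the characteristic polynomial of the Frobenius endomorphism of $J$, so that $W_C(1)=\#J(\F_q)$.

\begin{lem}\label{lem:criterion}
If $J(\F_q)$ contains $(\Z/\ell\Z)^2$, then $\ell^2\mid W_C(1)$ and $\ell\mid W_C'(1)$.
\end{lem}

\begin{proof}
The first claim is clear. The characteristic polynomial of Frobenius on $J(\overline\F_q)[\ell]$ divides $W_C$ modulo $\ell$. (When $\ell\mid q$, it is the reduction of the unit root factor of $W_C$.) By hypothesis it is divisible by $(t-1)^2$.
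\end{proof}

\section{Equidistribution for irreducible sextics}\label{sec:equi}

In this section $q=p$ is a large prime. Let $\mathcal F$ be the set of irreducible polynomials of degree six in $\F_p[x]$, not necessarily monic. For $f\in\mathcal F$ let $C_f$ be the curve $y^2=f(x)$, with Jacobian $J_f$ and Frobenius polynomial $W_f$. For $m$ prime to $p$, let $\Gamma_m\subset\GSp_4(\Z/m\Z)$ be the set of elements of multiplier $p$.

We need to know that the irreducibility of $f$ does not affect the distribution of Frobenius on $J_f[m]$. For this we restrict to a family in which only one branch point moves. This is the argument of Katz that Kuperberg and Lal\'in \cite[Section 3]{KL} used for the unitarized Frobenius classes of prime discriminants.

\begin{prop}\label{prop:equi}
Let $m\le p^{1/25}$ be odd and square-free, and let $\Omega\subset\Gamma_m$ be stable under conjugation by $\GSp_4(\Z/m\Z)$. The proportion of $f\in\mathcal F$ whose Frobenius on $J_f[m]$ lies in $\Omega$ is
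\[\frac{\#\Omega}{\#\Gamma_m}\left(1+O\big(p^{-1/10}\big)\right),\]
with an absolute implied constant.
\end{prop}

\begin{proof}
Let $U$ be the variety of square-free polynomials of degree six. It is isomorphic to a smooth hypersurface of bounded degree in $\mathbb A^8$. The geometric monodromy group $H$, acting on the roots of $f$ and on $J_f[m]$, is a subgroup of $S_6\times\Sp_4(\Z/m\Z)$ that surjects onto $S_6$.

Fix a square-free quartic $f_4$. By a theorem of Yu (see \cite[Theorem 4.1]{Hall}), the family $y^2=(x-t)f_4(x)$ has geometric monodromy group $\Sp_4(\F_\ell)$ modulo each odd $\ell\ne p$. These groups are quasi-simple and have pairwise non-isomorphic simple quotients, so by Goursat's lemma the group modulo $m$ is $\Sp_4(\Z/m\Z)$. A fixed M\"obius transformation of $x$ that moves the branch point at infinity turns an open part of this family into a curve in $U$. Along this curve all six roots are rational functions of $t$ over $\overline\F_p$. Therefore $H$ contains $\{1\}\times\Sp_4(\Z/m\Z)$, and $H$ is the full product.

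We have $\#H\le720m^{10}<p$. By \cite[Section 4]{Kowalski}, the sum of the compactly supported Betti numbers of a connected Galois \'etale cover of $U_{\overline\F_p}$ of degree prime to $p$ is at most an absolute constant times the degree. Deligne's bound then shows that every twist of our cover has $p^7+O(m^{10}p^{13/2})$ points over $\F_p$. Hence an $H$-conjugacy class $\mathcal C\subset S_6\times\Gamma_m$ is the Frobenius class of
\[\frac{\#\mathcal C}{\#H}\,p^7\left(1+O\big(m^{10}p^{-1/2}\big)\right)\]
elements of $U(\F_p)$. We conclude by summing over the classes whose first component is a $6$-cycle.
\end{proof}

\begin{cor}\label{cor:generic}
As $p\to\infty$, for all but $o(\#\mathcal F)$ of the $f\in\mathcal F$, the polynomial $W_f$ is irreducible and $J_f$ is ordinary.
\end{cor}

\begin{proof}
By \cite[Section 3]{Chavdarov}, each of the $\ell^2$ polynomials $t^4-a_1t^3+a_2t^2-pa_1t+p^2$ over $\F_\ell$ is the characteristic polynomial of a proportion $\ell^{-2}(1+O(1/\ell))$ of $\Gamma_\ell$, and the proportion of them that are irreducible tends to $1/4$ as $\ell\to\infty$. Take $m$ to be a fixed product of $k$ large primes. Then $W_f$ is reducible for a proportion at most $(4/5)^k+o(1)$ of $\mathcal F$, and $k$ is arbitrary.

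If $J_f$ is not ordinary, then $p\mid a_2$. Since $|a_2|\le6p$, this leaves $13$ values of $a_2$. Taking $m=\ell$, we see that this happens for a proportion $O(1/\ell)$ of $\mathcal F$, and $\ell$ is arbitrary.
\end{proof}

\section{Twists of hyperelliptic curves with cyclic symmetry}\label{sec:twists}

Let $g\ge1$. Put $n=2g+2$ if $q$ is odd and $n=2g+1$ if $q$ is even, and assume that $q\equiv1\pmod n$. For $a\in\F_q^\times$ consider the curve of genus $g$ given by
\[C_a:\quad\begin{cases}y^2=x^n-a& q\text{ odd},\\ y^2+y=x^n/a& q\text{ even},\end{cases}\]
and let $J_a$ be its Jacobian. Twists of this kind were used by Buhler and Koblitz \cite{BK} to search for Jacobians of nearly prime order.

We say that $a$ is \emph{admissible} if $\zeta=a^{(q-1)/n}$ has order $n$. For example, a generator of $\F_q^\times$ is admissible. Frobenius multiplies each root of $x^n-a$ by $\zeta$, so this polynomial is irreducible when $a$ is admissible. In that case we define an automorphism of $C_1$ of order $n$ by
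\[\sigma(x,y)=\begin{cases}(\zeta x,-y)& q\text{ odd},\\(\zeta x,y)& q\text{ even}.\end{cases}\]
It commutes with the Frobenius endomorphism $F$ of $C_1$. We use the same letters for the induced endomorphisms of $J_1$.

\begin{lem}\label{lem:twist}
Let $a$ be admissible.
\begin{enumerate}
\item The group $J_a(\F_q)$ is isomorphic to the kernel of $\sigma F-1$ on $J_1(\overline\F_q)$.
\item The characteristic polynomial of $\sigma$ on $J_1$ is $\Phi(t)=(t^n-1)/(t^2-1)$ for $q$ odd, and $\Phi(t)=(t^n-1)/(t-1)$ for $q$ even.
\item The kernel of $\sigma-1$ on $J_1(\overline\F_q)$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha^n=a$, so that $\alpha^{q-1}=\zeta$. An isomorphism $C_a\to C_1$ over $\overline\F_q$ is given by $(x/\alpha,y/\alpha^{g+1})$ for $q$ odd and by $(x/\alpha,y)$ for $q$ even. It carries the Frobenius of $C_a$ to $\sigma F$; for $q$ odd we use here that $\zeta^{g+1}=-1$. This proves (1).

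Suppose that $q$ is odd and $0<k<n$. The fixed points of $\sigma^k$ are the two points $\infty_\pm$ at infinity, together with the two points above $x=0$ when $k$ is even. They are simple because $(n,q)=1$. By the Lefschetz formula, $\sigma^k$ has trace $-1-(-1)^k$ on the first cohomology. This space is therefore the regular representation of $\langle\sigma\rangle$ with the trivial and quadratic characters removed, which gives (2).

The kernel of $\sigma-1$ has at most $\Phi(1)=g+1$ elements and contains $[\infty_+-\infty_-]$. Suppose that a function $u$ has divisor $k(\infty_+-\infty_-)$ with $k>0$. Then $u=A(x)+B(x)y$ with polynomials $A$ and $B\ne0$. The function $u-u\circ\iota=2By$ has a pole of order exactly $k$ at $\infty_-$, so $k\ge g+1$. Hence $[\infty_+-\infty_-]$ generates the kernel.

Suppose now that $q$ is even. Every $\sigma^k\neq1$ has the three fixed points $(0,0)$, $(0,1)$ and $\infty$, so it has trace $-1$, and (2) follows. The kernel of $\sigma-1$ has at most $\Phi(1)=n$ elements and contains $[(0,0)-\infty]$. The divisor of $y$ shows that the order of this class divides $n$, so the order is odd. A function regular away from $\infty$ cannot have a pole of odd order less than $n$. Thus the order is $n$.
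\end{proof}

\section{Class number one in every genus}\label{sec:every}

We now give two situations in which $J_a(\F_q)$ is cyclic, and apply Proposition \ref{prop:count} to each.

\subsection{Square constant fields}

Let $q=r^2$ with $n\mid r+1$.

\begin{prop}\label{prop:cyclic}
If $a$ is admissible, then $J_a(\F_q)$ is cyclic. Its order is $1+q+\cdots+q^g$ for $q$ odd, and $(r^n+1)/(r+1)$ for $q$ even.
\end{prop}

\begin{proof}
The curve $C_1$ is covered over $\F_q$ by a Hermitian curve. For $q$ odd, take $v^{r+1}=u^{r+1}-1$ with $x=u^{(r+1)/n}$ and $y=v^{(r+1)/2}$. For $q$ even, take $v^r+v=u^{r+1}$ with $x=u^{(r+1)/n}$ and $y=v+v^2+v^4+\cdots+v^{r/2}$. The Hermitian curve attains the Weil upper bound over $\F_{r^2}$, so all its Frobenius eigenvalues equal $-r$. The same then holds for $C_1$. Since $F$ commutes with $\sigma$, whose eigenvalues are distinct, $F$ is diagonalizable. Hence $F=-r$ on $J_1$.

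By Lemma \ref{lem:twist}, the group $J_a(\F_q)$ is isomorphic to $\ker(1+r\sigma)$. Its order is $\prod_{\Phi(\xi)=0}(1+r\xi)$, which has the stated value and is prime to $q$.

It remains to show that the kernel of $1+r\sigma$ on $J_1[\ell]$ is cyclic for each $\ell\nmid q$. If $\ell\nmid n$, then $\Phi$ has distinct roots modulo $\ell$, so each eigenspace of $\sigma$ on $J_1[\ell]$ has dimension at most one. If $\ell\mid n$, then $r\equiv-1\pmod\ell$. In this case $1+r\sigma$ acts on $J_1[\ell]$ as $1-\sigma$, and Lemma \ref{lem:twist}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Choose an admissible $a$. By Propositions \ref{prop:cyclic} and \ref{prop:count}, we have $\cN(C_a)>4$. Hence there is $z\in C_a(\F_q)$ with $b=x(z)\notin\{0,\infty\}$ such that $h(C_a,z)$ is a power of two. We have $z\ne\iota z$, since $C_a$ has no rational branch point other than possibly $\infty$. The number $h(C_a,z)$ is odd, by Lemma \ref{lem:odd} for $q$ odd, and because $\#J_a(\F_q)$ is odd for $q$ even. Therefore $h(C_a,z)=1$, and the regulator is $\#J_a(\F_q)$.

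For $q$ odd, substitute $x=b(T+1)/T$ and put $\lambda=a/b^n$. The equation of $C_a$ becomes
\[\big(yT^{g+1}/b^{g+1}\big)^2=(T+1)^n-\lambda T^n.\]
Since $1-\lambda=y(z)^2/b^n$ is a nonzero square, the field is $\F_q(T,\sqrt P)$ with $P$ as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Given $g$, Dirichlet's theorem provides infinitely many primes $r\equiv-1\pmod{2g+2}$. Given $p$ and $j\ge1$, take $n=p^j+1$ and $r=p^{jk}$ with $k$ odd and large.
\end{proof}

\subsection{Prime constant fields}

Fix $g$ and put $n=2g+2$. Implied constants in this subsection depend on $g$. Let $\zeta_n=e^{2\pi i/n}$, $R=\Z[\zeta_n]$, and $d=\varphi(n)$. Let $\Pi$ be the set of $\varpi\in R$ such that $\varpi\equiv1\pmod{n^2}$ and $\Nm\varpi$ is a prime number.

For $\varpi\in\Pi$ we write $p=\Nm\varpi$, so that $p\equiv1\pmod{n^2}$ and $R/\varpi R=\F_p$. Let $\chi$ be the $n$-th power residue character modulo $\varpi$, and choose $a\in\F_p^\times$ with $\chi(a)=\zeta_n$. Then $a$ is admissible. Put
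\[\mathfrak j_k=-\sum_{v\in\F_p}\chi^k(v)\chi^{n/2}(1-v),\qquad k\in\Z/n\Z,\quad k\ne0,n/2.\]
Counting points by characters and using the Hasse--Davenport relation, as in \cite{Weil49}, we find that the Frobenius eigenvalues of $C_1$ are the $\mathfrak j_k$, and that those of $C_a$ are the numbers $\chi^{k+n/2}(a)\,\mathfrak j_k=-\zeta_n^k\,\mathfrak j_k$. No further signs appear because $\chi(-1)=1$.

Weil \cite{Weil52} proved that Jacobi sums define Hecke characters modulo $n^2$. In our case his theorem says that there are sets $\Theta_k\subset\mathrm{Gal}(\Q(\zeta_n)/\Q)$ of size $d/2$, independent of $\varpi\in\Pi$, such that
\begin{equation}\label{eq:Hecke}
\mathfrak j_k=\prod_{\tau\in\Theta_k}\tau(\varpi).
\end{equation}
If $\tau(\zeta_n)=\zeta_n^s$, then $\tau(\mathfrak j_k)=\mathfrak j_{sk}$, and so $\tau\Theta_k=\Theta_{sk}$.

Fix a $\Z$-basis of $R$. We regard each $\tau(X)$ as a linear form in the $d$ coordinates of $X\in R$, and set
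\[H_X(t)=\prod_{k\ne0,n/2}\Big(t+\zeta_n^k\prod_{\tau\in\Theta_k}\tau(X)\Big).\]
The Galois group permutes the factors, so this polynomial in $X$ and $t$ has coefficients in $\Z$. By \eqref{eq:Hecke} we have $W_{C_a}=H_\varpi$. Let $Y\subset\mathbb A^d_\Z$ be defined by $H_X(1)=H_X'(1)=0$, where the derivative is with respect to $t$.

\begin{lem}\label{lem:Y}
The generic fibre of $Y$ has codimension at least two. For $\ell\nmid n$, the element $1\in R$ does not reduce to a point of $Y(\F_\ell)$. If $\varpi\in\Pi$ does not reduce to a point of $Y(\F_\ell)$ for any $\ell\nmid n$, then $J_a(\F_p)$ is cyclic.
\end{lem}

\begin{proof}
At a complex point of $Y$, two of the polynomials $1+\zeta_n^k\prod_{\tau\in\Theta_k}\tau(X)$ vanish. The forms $\tau(X)$ are independent coordinates on $\mathbb C^d$, so each of these polynomials is irreducible. No two are proportional, since they have the same constant term and different leading coefficients. This proves the first claim. The second holds because $H_1(1)=\Phi(1)=n/2$.

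For the third claim, Lemma \ref{lem:criterion} handles the primes $\ell\nmid n$, including $\ell=p$. Let $\ell\mid n$. The endomorphism $F$ acts on each eigenline of $\sigma$ in $T_\ell J_1\otimes\overline\Q_\ell$ by some $\mathfrak j_k$, and $\mathfrak j_k\equiv1\pmod{n^2}$ by \eqref{eq:Hecke}. The projectors onto the eigenlines have the form $\frac1n\sum_i\xi^{-i}\sigma^i$. Hence $(F-1)/n$ preserves $T_\ell J_1$, and $F$ acts trivially on $J_1[\ell]$. Parts (1) and (3) of Lemma \ref{lem:twist} now show that $J_a(\F_p)[\ell]$ is cyclic.
\end{proof}

Let $\mathcal B(x)$ be the set of $X\in R$ with $x<|\tau(X)|\le2x$ for all $\tau$. We use two counting results. Mitsui's prime number theorem \cite{Mitsui} (see also \cite{Kai}) gives a constant $b_n>0$ such that, for each fixed $A$,
\begin{equation}\label{eq:Mitsui}
\#\{\varpi\in\mathcal B(x)\text{ prime}:\varpi\equiv u\pmod{m}\}=\frac{b_n+o(1)}{\#(R/mR)^\times}\,\frac{x^d}{\log x}
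\end{equation}
uniformly for positive integers $m\le(\log x)^A$ and $u\in(R/mR)^\times$. Ekedahl's geometric sieve, in the quantitative form of Bhargava \cite[Theorem 3.3]{Bhargava}, gives for large $y$
\begin{equation}\label{eq:Ekedahl}
\#\{X\in\mathcal B(x):X\bmod\ell\in Y(\F_\ell)\text{ for some }\ell>y\}\ll\frac{x^d}{y\log y}+x^{d-1}.
\end{equation}
The next statement is a higher genus counterpart, for our curves, of Murty's cyclicity theorem for elliptic curves with complex multiplication \cite{Murty}.

\begin{prop}\label{prop:cyclicprime}
The primes $p\equiv 1\pmod n$ for which $J_a(\F_p)$ is cyclic for some admissible $a$ have positive lower density.
\end{prop}

\begin{proof}
An ideal has $O(1)$ generators in $\mathcal B(x)$, because the ratio of two of them is a unit with bounded conjugates. In particular, only $O(x^{d/2})$ prime elements of $\mathcal B(x)$ have composite norm. By \eqref{eq:Mitsui}, we have $\#(\Pi\cap\mathcal B(x))\asymp x^d/\log x$.

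For $\ell\nmid n$, let $\rho_\ell$ be the proportion of $(R/\ell R)^\times$ that lies in $Y(\F_\ell)$. By Lemma \ref{lem:Y}, we have $\rho_\ell<1$ and $\rho_\ell\ll\ell^{-2}$. Fix $L>n$ and let $x\to\infty$. By \eqref{eq:Mitsui}, the proportion of $\Pi\cap\mathcal B(x)$ that avoids $Y(\F_\ell)$ for all $\ell\le L$ with $\ell\nmid n$ tends to the product of the corresponding factors $1-\rho_\ell$. By \eqref{eq:Mitsui} with $m=n^2\ell$, the primes $L<\ell\le\log x$ remove a proportion $O(1/L)$. By \eqref{eq:Ekedahl}, the primes $\ell>\log x$ remove a proportion $O(1/\log\log x)$.

Letting $L\to\infty$, we find that the proportion satisfying the last condition of Lemma \ref{lem:Y} tends to $\prod_{\ell\nmid n}(1-\rho_\ell)>0$. Each $p$ is the norm of $O(1)$ elements of $\mathcal B(x)$. We obtain $\gg x^d/\log x$ suitable primes $p\le(2x)^d$ for every large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
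Let $p$ and $a$ be as in Proposition \ref{prop:cyclicprime}. Then $w(C_a)\gg1/\log\log p$, so \eqref{eq:count} gives $\cN(C_a)>0$ for $p$ large. Since $x^n-a$ is irreducible, this yields $P\in\mathcal P_{2g+2}$ with $h(P)=1$.
\end{proof}

\section{The density of class number one in genus two}\label{sec:two}

We return to the notation of Section \ref{sec:equi}. The main task is to show that $J_f(\F_p)$ is rarely non-cyclic at a large prime.

\subsection{The size of an isogeny class}

The distribution of principally polarized abelian varieties among isogeny classes and Frobenius traces has been studied by Howe \cite{Howe20} and by Ma, Yap, Achter, and Gordon \cite{MYAG}. We need only an upper bound, analogous to that of Lenstra \cite{Lenstra} for elliptic curves, and we give a direct proof. The value of $\varepsilon>0$ may change from line to line.

\begin{prop}\label{prop:isogeny}
Let $W$ be an irreducible ordinary Weil polynomial of degree four over $\F_p$. There are $O_\varepsilon(p^{3/2+\varepsilon})$ isomorphism classes of principally polarized abelian surfaces over $\F_p$ with Frobenius polynomial $W$.
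\end{prop}

Let $\pi$ be a root of $W$, and put $\beta=\pi+\bar\pi$ and $D=\beta^2-4p$. Then $M=\Q(\pi)$ is a quartic CM field with real subfield $M^+=\Q(\beta)$. Let $\cO$ be the maximal order of $M^+$, let $\Delta$ be its discriminant, and write $\cO_c=\Z+c\cO$. If $\Z[\beta]=\cO_{c_0}$, then
\begin{equation}\label{eq:sizes}
c_0^2\Delta\le16p,\qquad \Nm D\le16p^2.
\end{equation}
Let $\mathcal X_c$ be the set of $2\times2$ matrices over $\cO_c$ with trace $\beta$ and determinant $p$.

\begin{lem}\label{lem:matrices}
The number of surfaces in Proposition \ref{prop:isogeny} is at most the sum over $c\mid c_0$ of the number of $\SL_2(\cO_c)$-conjugacy classes in $\mathcal X_c$.
\end{lem}

\begin{proof}
By Deligne \cite{Deligne} and Howe \cite{Howe95}, such a surface is determined by the isomorphism class of a pair $(I,B)$. Here $I\subset M$ is a $\Z[\pi,\bar\pi]$-lattice, and $B:I\times I\to\Z$ is a perfect alternating form with $B(\pi u,v)=B(u,\bar\pi v)$.

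The ring $\{b\in M^+:bI\subset I\}$ equals $\cO_c$ for some $c\mid c_0$, and its trace dual is $(c\sqrt\Delta)^{-1}\cO_c$. The elements of $M^+$ are self-adjoint for $B$. Hence $B=\mathrm{Tr}_{M^+/\Q}\big(E/(c\sqrt\Delta)\big)$ for a unique alternating $M^+$-bilinear form $E$ on $M$, and
\[I=\{u\in M:E(u,I)\subset\cO_c\}.\]
Suppose that $E(I,I)$ lies in a maximal ideal $\mathfrak m$ of $\cO_c$. As $\cO_c$ is a Noetherian domain of dimension one, there is $b\in M^+\setminus\cO_c$ with $b\mathfrak m\subset\cO_c$. Then $bI\subset I$, a contradiction.

Therefore, locally at each $\mathfrak m$, there are $u,v\in I$ with $E(u,v)$ a unit, and these form a basis. So $I$ is projective of rank two with trivial determinant, and it is free because $\cO_c$ has dimension one. In a basis with $E(u,v)=1$, the element $\pi$ acts by a matrix in $\mathcal X_c$. The $\SL_2(\cO_c)$-class of this matrix determines $(I,B)$.
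\end{proof}

The \emph{content} of $X=(X_{ij})\in\mathcal X_1$ is the ideal $\mathfrak c=(X_{12},X_{21},X_{11}-X_{22})$ of $\cO$. It is invariant under conjugation, and $\mathfrak c^2\mid D$.

\begin{lem}\label{lem:maximal}
The number of $\SL_2(\cO)$-conjugacy classes in $\mathcal X_1$ with content $\mathfrak c$ is $O_\varepsilon(p^{1+\varepsilon}\Delta^{1/2}/\Nm\mathfrak c)$.
\end{lem}

\begin{proof}
Such a matrix makes $\cO^2$ into a lattice in $M$. Its multiplier ring is the $\cO$-order $S=\cO+\mathfrak f\cO_M$ of relative discriminant $D\mathfrak c^{-2}=\mathfrak f^2\mathfrak d$, where $\mathfrak d$ is the relative discriminant of $M/M^+$. The lattice is an invertible $S$-module, since $S$ is a quadratic order over a Dedekind domain. The $\GL_2(\cO)$-classes therefore correspond to the elements of $\Pic(S)$ that are free over $\cO$. These form a fibre of the norm map $\Pic(S)\to\Pic(\cO)$, which is surjective because $M/M^+$ ramifies at infinity. Each $\GL_2(\cO)$-class splits into at most $[\cO^\times:\cO^{\times2}]=4$ classes under $\SL_2(\cO)$.

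The class number formula for orders, the analytic class number formula, and the bound $L(1,\chi_{M/M^+})\ll_\varepsilon p^\varepsilon$ give
\[\frac{\#\Pic(S)}{\#\Pic(\cO)}\ll p^\varepsilon\Nm\mathfrak f\,\frac{h(M)}{h(M^+)}\ll p^\varepsilon\Nm\mathfrak f\,(\Delta\Nm\mathfrak d)^{1/2}=p^\varepsilon\,\frac{(\Delta\Nm D)^{1/2}}{\Nm\mathfrak c}.\]
The result follows from \eqref{eq:sizes}.
\end{proof}

\begin{lem}\label{lem:descent}
An $\SL_2(\cO)$-class of content $\mathfrak c$ contains $O_\varepsilon(c^{1+\varepsilon}\Nm\mathfrak c)$ classes of $\mathcal X_c$ under $\SL_2(\cO_c)$.
\end{lem}

\begin{proof}
We may assume that the class contains some $X\in\mathcal X_c$. The ring $\cO_c$ is the preimage of $\Z/c\Z\subset\cO/c\cO$. The number to be bounded is therefore at most
\begin{equation}\label{eq:cosets}
\frac{\#\{\gamma\in\SL_2(\cO/c\cO):\gamma X\gamma^{-1}\in \mathrm M_2(\Z/c\Z)\}}{\#\SL_2(\Z/c\Z)}.
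\end{equation}
As $X$ is congruent to an integer matrix modulo $c$, we have $\mathfrak c+c\cO=e\cO$ for a positive integer $e\mid c$. In particular $\Nm\mathfrak c\ge e^2$. Put $k=c/e$ and write $X\equiv\mu+eX_0\pmod c$, where $\mu\in\Z$ and $X_0$ is an integer matrix that is non-scalar modulo every prime dividing $k$. The condition in \eqref{eq:cosets} says that $\gamma X_0\gamma^{-1}\bmod k$ lies in $\mathrm M_2(\Z/k\Z)$.

Any matrix obtained in this way has the same characteristic polynomial as $X_0$ and is non-scalar modulo each prime dividing $k$. It is thus conjugate to $X_0$ under $\GL_2(\Z/k\Z)$. The centralizer $(\Z/k\Z)[X_0]^\times$ has order $\gg k^{2-\varepsilon}$, so there are $O(k^{2+\varepsilon})$ such matrices.

For each of them, the possible $\gamma\bmod k$ form a coset of the kernel of the determinant on $(\cO/k\cO)[X_0]^\times$. This unit group has order at most $k^4$. Its image contains the squares of $(\cO/k\cO)^\times$, of which there are $\gg k^{2-\varepsilon}$. So the kernel has order $O(k^{2+\varepsilon})$. Finally, each $\gamma\bmod k$ has at most $e^6$ lifts to $\SL_2(\cO/c\cO)$, and $\#\SL_2(\Z/c\Z)\gg c^3$. Hence \eqref{eq:cosets} is $\ll e^6k^{4+\varepsilon}c^{-3}\le e^2c^{1+\varepsilon}$.
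\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:isogeny}]
There are $O(p^\varepsilon)$ pairs $(c,\mathfrak c)$ with $c\mid c_0$ and $\mathfrak c^2\mid D$. By Lemmas \ref{lem:maximal} and \ref{lem:descent}, each contributes $O(p^{1+\varepsilon}c\Delta^{1/2})$ to the sum in Lemma \ref{lem:matrices}. This is $O(p^{3/2+\varepsilon})$ by \eqref{eq:sizes}.
\end{proof}

\subsection{Average over the irreducible sextics}

We begin with the large primes.

\begin{lem}\label{lem:tail}
As $p\to\infty$, only $o(\#\mathcal F)$ of the $f\in\mathcal F$ are such that $J_f(\F_p)$ contains $(\Z/\ell\Z)^2$ for some $\ell>p^{1/25}$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:generic}, we may assume that $W_f(t)=t^4-a_1t^3+a_2t^2-pa_1t+p^2$ is irreducible and ordinary. We have $|a_1|\le4p^{1/2}$, $|a_2|\le6p$, and
\[W_f'(1)-2W_f(1)=(1-p)(2p+2-a_1).\]
By Lemma \ref{lem:criterion}, $\ell$ divides this nonzero integer, which is $O(p^2)$. For each $a_1$ there are thus $O(1)$ choices of $\ell>p^{1/25}$. The condition $\ell^2\mid W_f(1)$ then determines $a_2$ modulo $\ell^2$. This leaves $O(p^{3/2-2/25})$ possibilities for $W_f$.

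By Torelli's theorem and Proposition \ref{prop:isogeny}, each possibility comes from $O(p^{3/2+\varepsilon})$ curves. Each curve has at most $\#\GL_2(\F_p)\le p^4$ equations $y^2=f(x)$. The total is $O(p^{7-2/25+\varepsilon})$, whereas $\#\mathcal F\sim p^7/6$.
\end{proof}

For $k\ge0$ let $w_\ell(k)=\prod_{i=0}^{k-1}(1-\ell^{i-1})$. This equals $1$ for $k=0$, equals $1-1/\ell$ for $k=1$, and vanishes for $k\ge2$. Writing $w_\ell(f)=w_\ell(\dim J_f(\F_p)[\ell])$, we have $w(C_f)=\prod_{\ell>2}w_\ell(f)$.

\begin{lem}\label{lem:local}
For odd $\ell\ne p$, the average of $w_\ell(\dim\ker(\gamma-1))$ over $\gamma\in\Gamma_\ell$ is $\kappa_\ell(p)$.
\end{lem}

\begin{proof}
The Gaussian binomial theorem gives $w_\ell(k)=\sum_j(-1)^j\ell^{j(j-1)/2-j}\binom kj_\ell$. Here $\binom kj_\ell$ is the number of linearly independent $j$-tuples in $\F_\ell^k$ divided by $\#\GL_j(\F_\ell)$. The average is therefore
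\begin{equation}\label{eq:moments}
\sum_{j=0}^4\frac{(-1)^jm_j}{\ell^j(\ell-1)(\ell^2-1)\cdots(\ell^j-1)},
\end{equation}
where $m_j$ is the average number of independent $j$-tuples fixed by $\gamma$. By Burnside's lemma for a coset, $m_j$ is the number of $\Sp_4(\F_\ell)$-orbits of independent $j$-tuples that are preserved by $\Gamma_\ell$. By Witt's theorem, such an orbit is determined by its Gram matrix, and $\Gamma_\ell$ multiplies Gram matrices by $p$.

If $\ell\nmid p-1$, only the zero Gram matrix is preserved, and $(m_0,\dots,m_4)=(1,1,1,0,0)$. If $\ell\mid p-1$, every orbit is preserved. The Gram matrices that occur are all alternating matrices for $j\le2$, the nonzero ones for $j=3$, and the invertible ones for $j=4$. In this case
\[(m_0,\dots,m_4)=\big(1,\ 1,\ \ell,\ \ell^3-1,\ \ell^2(\ell-1)(\ell^3-1)\big).\]
Substituting into \eqref{eq:moments} gives the two values of $\kappa_\ell(p)$.
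\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Denote averages over $\mathcal F$ by $\langle\cdot\rangle$. We regard $\mathcal F$ as the set of irreducible binary sextic forms. The group $\GL_2(\F_p)$ permutes $\mathcal F$ and acts transitively on $\mathbb P^1(\F_p)$. Hence the pairs $(f,z)$ with $h(C_f,z)=1$ are equally divided among the $p+1$ values of $x(z)$. Those with $x(z)=\infty$ have $f=uP$, with $u$ a nonzero square and $h(P)=1$, and each such $f$ gives two pairs. Therefore
\[\sum_{f\in\mathcal F}\cN(C_f)=(p^2-1)\,\#\{P\in\mathcal P_6:h(P)=1\}.\]
Since $\#\mathcal F=(p-1)\#\mathcal P_6$, equation \eqref{eq:count} gives
\[\frac{\#\{P\in\mathcal P_6:h(P)=1\}}{\#\mathcal P_6}=\langle w(C_f)\rangle+O\big(p^{-1/2+\varepsilon}\big).\]

Fix $L$. By Proposition \ref{prop:equi} and Lemma \ref{lem:local},
\[\Big\langle\prod_{2<\ell\le L}w_\ell(f)\Big\rangle=\prod_{2<\ell\le L}\kappa_\ell(p)+o(1).\]
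The same two results give $\langle1-w_\ell(f)\rangle\ll1-\kappa_\ell(p)\ll\ell^{-2}$ for $L<\ell\le p^{1/25}$. These primes thus change the average by $O(1/L)$. Only $O(1)$ primes $\ell>p^{1/25}$ divide $\#J_f(\F_p)$. Outside the exceptional set of Lemma \ref{lem:tail}, they contribute a factor $1+O(p^{-1/25})$. We conclude that
\[\langle w(C_f)\rangle=\prod_{\ell>2}\kappa_\ell(p)+O(1/L)+o(1),\]
and the asymptotic formula follows on letting $L\to\infty$. The bound of three quarters follows from \eqref{eq:compare} below.
\end{proof}

\subsection{Relationship with the Cohen--Lenstra heuristics}

Euler's identity expands the local factor in \eqref{eq:CL} as
\[\prod_{i\ge2}\left(1-\ell^{-i}\right)=\sum_{j\ge0}\frac{(-1)^j}{\ell^j(\ell-1)(\ell^2-1)\cdots(\ell^j-1)}.\]
For $\ell\nmid p-1$, the factor $\kappa_\ell(p)$ consists of the terms $j\le2$ of this series. The truncation occurs because an isotropic subspace of $J_f[\ell]$ has dimension at most the genus. For $\ell\mid p-1$ the factor is larger. This is the effect of roots of unity in the base field that was observed by Achter \cite{Achter} and Malle \cite{Malle}. The series alternates and its terms decrease, so in all cases
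\begin{equation}\label{eq:compare}
\prod_{\ell>2}\kappa_\ell(p)\ge\prod_{\ell>2}\ \prod_{i\ge2}\left(1-\ell^{-i}\right)>\frac34.
\end{equation}
If the least odd prime factor of $p-1$ tends to infinity, the proportion in Theorem \ref{thm:density} tends to approximately $0.75454$, which differs from \eqref{eq:CL} by less than $10^{-4}$. We do not know how to prove the analogue of Lemma \ref{lem:tail} for $g\ge3$, and the density in those genera remains open.

\end{document}
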